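\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\types}{\mathtt{E}}
\newcommand{\prf}{\mathcal{P}}
\newcommand{\Up}{\mathbb{U}}
\newcommand{\Down}{\mathbb{D}}
\newcommand{\horn}{\mathrm{H}}
\newcommand{\lab}{\mathrm{Q}}
\newcommand{\gram}{\mathbf{G}}
\newcommand{\walk}[1]{\overset{#1}{\leadsto}}

\title{A Short Proof of the Lattice Theorem for\\ Abstract Calculi with Horn Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

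\begin{abstract}
Lyon and Ostropolski-Nalewaja showed that exchanging the Horn rules of an abstract sequent calculus for path constraints generates a lattice of polynomially equivalent calculi, with an explicit (labeled) calculus at the bottom and an implicit (nested) one at the top. We give a short, self-contained proof of this theorem. A single translation works between any two members of the lattice: erase the edges that Horn rules have added to a proof, and close the remaining edges under the Horn rules of the target. No rule permutations and no weakening lemma are needed. We also correct the accompanying estimates of proof size. In particular, the worst-case cost of descending the lattice is quartic rather than quadratic.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequent calculus for a modal or intuitionistic logic often has to reason about an accessibility relation, and there are two established ways to let it do so. Labeled calculi~\cite{Sim94,Vig00} write the relation into the sequent and enlarge it with structural rules, such as a rule for transitivity. Nested calculi with propagation rules~\cite{GPT11,TIG12} keep the sequent tree-shaped and express the same frame conditions as side conditions on paths.

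Lyon and Ostropolski-Nalewaja~\cite{LO} compare these designs without reference to any particular logic. Their main theorem comes in two dual halves~\cite[Theorems~52 and~53]{LO}. It says that an \emph{explicit} calculus, which does all its Horn reasoning with rules, and an \emph{implicit} calculus, which does all of it with side conditions, each generate a computable lattice of polynomially equivalent calculi whose opposite end is of the other kind. Their proof uses four permutation theorems, three simulation theorems for ordered rule sets, and the admissibility of a weakening rule. From these it assembles four proof translations.

We replace this apparatus with two elementary facts about closures of graphs and one translation. Our contributions are as follows.

\smallskip
$\bullet$ We show that one calculus polynomially simulates another whenever a certain inclusion between closure operators holds (Theorem~\ref{thm:translate}). The criterion makes no distinction between moving up and moving down a lattice.

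$\bullet$ We deduce all clauses of both halves of the main theorem together (Theorem~\ref{thm:main}). The same description of the lattices shows that the upward and downward ones coincide (Theorem~\ref{thm:dual}), except in one degenerate case where this claim of~\cite{LO} fails.

$\bullet$ We revisit the size estimates in~\cite{LO}, which are separate from the main theorem. Ascending does not enlarge a proof, provided repeated sequents are counted with multiplicity. Descending has quartic cost, and the exponent cannot be lowered.

\smallskip
\noindent\textbf{Related Work.}
The framework and the main theorem are those of~\cite{LO}, which builds on Lyon's method of structural refinement~\cite{Lyo21}. That paper is also the closest precedent for our argument. It saturates sequents around a single inference in order to reintroduce Horn rules, and its Lemmas~31, 33 and~36 correspond to parts of our Lemmas~\ref{lem:closure} and~\ref{lem:split}. Replacing relational rules by a side condition on the closure of a graph goes back at least to Simpson~\cite{Sim94}. H\'ou, Tiu and Gor\'e~\cite{HTG13} similarly move structural rules into an entailment relation on relational atoms.

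Neither closure fact is new, although we prove both. The first is the correspondence between chain Datalog programs and context-free path queries (see~\cite{Yan90}); Tokuo~\cite[Theorem~3.8]{Tok26} proves a version for nested sequents and several families of modal axioms. The second is an easy case of splitting a logic program~\cite{LT94}. What we add is the observation that recomputing all the graphs of a proof at once makes these facts sufficient for the entire theorem.

\smallskip
\noindent\textbf{Organization of Paper.}
Section~\ref{sec:overview} explains the idea on an example, and Section~\ref{sec:calculi} fixes the definitions. Section~\ref{sec:closures} constructs the translation, from which Section~\ref{sec:main} derives the main theorem. Section~\ref{sec:examples} gives two calculi that delimit the size estimates, and Section~\ref{sec:conclusion} concludes.

\section{Overview of our Approach}\label{sec:overview}

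Read a proof of $\Box\Box\neg p\lor\Diamond p$ in the modal logic $\mathsf{S4}$ from the root upward. Two $\Box$-inferences create edges $w\E u$ and $u\E v$, and then a $\Diamond$-inference sends $p$ from $w$ to $v$. A labeled calculus must first write down $w\E v$ using transitivity. A nested calculus writes nothing down, because its $\Diamond$-rule accepts the path from $w$ to $v$. Both verify the same fact: $w\E v$ lies in the reflexive and transitive closure of the two edges created by the $\Box$-inferences.

In general, a calculus in the lattice divides a fixed set $Z$ of Horn conditions into a part $F$, used as rules, and a part $Z\setminus F$, used in side conditions. Its inferences can therefore rely on the edges obtained by closing first under $F$ and then under $Z\setminus F$. For the divisions that the lattice permits, this is the closure under $Z$, whatever $F$ is. So we may change $F$ and keep every logical inference where it stands.

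\section{Abstract Sequent Calculi}\label{sec:calculi}

This section recalls the framework of~\cite{LO}, omitting distinctions that the proof does not use.

\subsection{Generalized Sequents and Horn Rules}

Fix a finite nonempty set $\types$ of \emph{edge types}. A \emph{graph} $\Gamma$ consists of a finite vertex set and a set of \emph{atoms} $w\E_a u$, where $w,u$ are vertices and $a\in\types$. Inclusion of graphs means inclusion of both vertices and atoms. A \emph{g-sequent} $\Gamma\vdash\Delta$ is a graph $\Gamma$ with an assignment $\Delta$, the \emph{succedent}, of a sequent to each vertex. Sequents are uninterpreted symbols.

A \emph{walk} may cross an atom $w\E_a u$ from $w$ to $u$, reading the letter $a$, or from $u$ to $w$, reading $\bar a$. It may repeat vertices and may have length zero. We write $\Gamma\models w\walk{s}u$ if some walk from $w$ to $u$ spells the word $s$. The reversed walk spells $\bar s$, where $\overline{x_1\cdots x_k}=\bar x_k\cdots\bar x_1$ and $\bar{\bar a}=a$.

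The \emph{Horn rule} $a\to s$, with \emph{head} $a\in\types$ and \emph{body} $s$, is
\[
\frac{\Gamma,\,w\E_a u\vdash\Delta}{\Gamma\vdash\Delta}
\qquad\text{provided }\Gamma\models w\walk{s}u .
\]
This covers the backward rules of~\cite{LO}, since the backward rule for $\bar a\to s$ is the rule $a\to\bar s$. We identify $a\to s$ with the pair of productions $\{a\to s,\ \bar a\to\bar s\}$. An \emph{$\types$-system} is then just a finite set $K$ of Horn rules. We write $K(t)$ for the set of words obtained from $t$ by zero or more rewriting steps with its productions.

\subsection{Constraints, Rules, and Proofs}

A \emph{constraint} is a finite polytree (an oriented tree) in which each edge carries a \emph{label} $(K,a)$, with $K$ an $\types$-system and $a\in\types$.\footnote{The label is written $K(a)$ in~\cite{LO}. Absorption and fracturing act on $K$, so the system itself, and not only the language it generates, is part of the data.} A graph $\Gamma$ \emph{satisfies} the constraint with a vertex map $m$ if, for each edge $(v,z)$ labeled $(K,a)$, there is $s\in K(a)$ with $\Gamma\models m(v)\walk{s}m(z)$.

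The non-Horn rules have one of two shapes:
\[
\frac{\Gamma\vdash\Delta_1\quad\cdots\quad\Gamma\vdash\Delta_k}{\Gamma\vdash\Delta}\ \ (\text{static})
\qquad\qquad
\frac{\Gamma,\,\alpha\vdash\Delta'}{\Gamma\vdash\Delta}\ \ (\text{expansion}).
\]
A \emph{static rule} has a constraint. It applies when $\Gamma$ satisfies that constraint with some map $m$ such that $m,\Delta,\Delta_1,\dots,\Delta_k$ meet a further condition. The initial ($k=0$), local and reachability rules of~\cite{LO} are all static. In an \emph{expansion rule}, the atom $\alpha$ joins a vertex of $\Gamma$ to one fresh vertex, subject to a further condition on $\alpha,\Delta,\Delta'$. These further conditions are arbitrary, except that they do not refer to the atoms of $\Gamma$. Our algorithms treat them as names and never evaluate them.

A \emph{calculus} $\A$ is a finite set of rules, acting on all g-sequents over $\types$. We write $\horn(\A)$ for its set of Horn rules, $\lab(\A)$ for the union of the systems in its labels, and $\gram(\A)=\horn(\A)\cup\lab(\A)$ for its \emph{grammar}.

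A \emph{proof} is a finite tree of g-sequents built by the rules, with initial rules at the leaves. We say that $\B$ \emph{polynomially simulates} $\A$ if a polynomial-time function sends each proof in $\A$ to a proof in $\B$ of the same g-sequent. Two calculi are \emph{polynomially equivalent} if each polynomially simulates the other. The \emph{size} of a g-sequent is its number of vertices and atoms. The size $s(\prf)$ of a proof is its number of nodes times the largest size of a g-sequent in it.\footnote{In~\cite{LO}, distinct g-sequents are counted instead of nodes; see Example~\ref{ex:count}. The measure $s$ does not occur in the main theorem.}

\section{Closures and Simulations}\label{sec:closures}

\subsection{Closures}

\begin{definition}[Closure]
For an $\types$-system $K$, let $K[\Gamma]$ be the graph on the vertices of $\Gamma$ that contains $w\E_a u$ iff $\Gamma\models w\walk{s}u$ for some $s\in K(a)$. A graph is \emph{$K$-closed} if no rule of $K$, applied bottom-up, adds a new atom to it.
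\end{definition}

Thus a constraint edge $(v,z)$ labeled $(K,a)$ asks precisely that $m(v)\E_a m(z)$ belong to $K[\Gamma]$. Clearly $K[\Gamma]$ is monotone in $\Gamma$. The type of an atom of $K[\Gamma]$ outside $\Gamma$ is the head of a rule of $K$, since $K(a)=\{a\}$ for every other type $a$.

\begin{lemma}\label{lem:closure}
Let $K$ be an $\types$-system and $\Gamma\vdash\Delta$ a g-sequent with $n$ vertices.
\begin{enumerate}
\item $K[\Gamma]$ is the least $K$-closed graph containing $\Gamma$.
\item If $\Gamma\subseteq\Sigma\subseteq K[\Gamma]$, then $\Sigma\vdash\Delta$ is derivable from $K[\Gamma]\vdash\Delta$ by at most $|\types|n^2$ applications of rules of $K$, which can be found in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Gamma\subseteq K[\Gamma]$ because $a\in K(a)$. Productions come in converse pairs, so $t\in K(a)$ implies $\bar t\in K(\bar a)$. Hence any step in $K[\Gamma]$ that reads a letter $x$, barred or not, can be replaced by a walk in $\Gamma$ with the same ends that spells a word of $K(x)$. Suppose $a\to s$ is in $K$ and $K[\Gamma]\models w\walk{s}u$. Replacing every step gives a walk in $\Gamma$ that spells a word of $K(s)\subseteq K(a)$. So $w\E_a u\in K[\Gamma]$, and $K[\Gamma]$ is $K$-closed.

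Now let $\Sigma\supseteq\Gamma$ be $K$-closed. For each production $x\to s$ of $K$, a walk in $\Sigma$ spelling $s$ can be replaced by one step reading $x$. (If $x$ is barred, apply closedness to the reversed walk.) Undoing the rewriting steps one at a time therefore turns a walk from $w$ to $u$ spelling a word of $K(a)$ into the atom $w\E_a u$ of $\Sigma$. Thus $K[\Gamma]\subseteq\Sigma$.

(2) Starting from $\Sigma$, apply rules of $K$ bottom-up for as long as they add new atoms. This stops after at most $|\types|n^2$ steps at a $K$-closed graph containing $\Gamma$. By (1), the process stays inside $K[\Gamma]$ and so ends at $K[\Gamma]$. Each step is found by composing the binary relations named in the body of a rule.
\end{proof}

Since $(K\cup L)[\Gamma]$ is closed under both $K$ and $L$, part~(1) gives
\begin{equation}\label{eq:union}
K[L[\Gamma]]\subseteq(K\cup L)[\Gamma].
\end{equation}

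\begin{definition}[Fracturable Set]
Draw an \emph{arrow} from a Horn rule $h$ to a Horn rule $h'$ if the head of $h'$ occurs, barred or not, in the body of $h$. A subset $F$ of an $\types$-system $Z$ is \emph{fracturable in $Z$} if no arrow runs from $F$ to $Z\setminus F$. In that case $Z\setminus F$ is \emph{anti-fracturable in $Z$}.
\end{definition}

Taking the reflexive and transitive closure of the arrows within $Z$, as in~\cite{LO}, gives the same sets.

\begin{lemma}\label{lem:split}
If $F$ is fracturable in $Z$, then $(Z\setminus F)[F[\Gamma]]=Z[\Gamma]$ for every graph $\Gamma$.
\end{lemma}

\begin{proof}
Call the left side $\Sigma$. It is contained in $Z[\Gamma]$ by~\eqref{eq:union}, and it is $(Z\setminus F)$-closed. The type of an atom of $\Sigma$ outside $F[\Gamma]$ is the head of a rule of $Z\setminus F$, so it occurs in no body of a rule of $F$. A walk in $\Sigma$ spelling such a body therefore lies in the $F$-closed graph $F[\Gamma]$. Hence $\Sigma$ is also $F$-closed, and $Z[\Gamma]\subseteq\Sigma$ by Lemma~\ref{lem:closure}(1).
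\end{proof}

\subsection{Simulation}

\begin{theorem}[Translation]\label{thm:translate}
Let $\A$ and $\B$ be calculi, with $F=\horn(\A)$ and $F'=\horn(\B)$. Suppose the non-Horn rules of $\B$ arise from those of $\A$ by replacing each label $(K,a)$ with a label $(K',a)$ such that
\[
K[F[\Gamma]]\subseteq K'[F'[\Gamma]]\qquad\text{for every graph }\Gamma .
\]
Then $\B$ polynomially simulates $\A$, and the translation of a proof $\prf$ has size $O(s(\prf)^4)$.
\end{theorem}

\begin{proof}
Let $\Gamma_\nu\vdash\Delta_\nu$ be the g-sequent at a node $\nu$ of $\prf$. Let $\Theta_\nu$ be the graph on the same vertices whose atoms are those of the root together with those introduced by expansions between the root and $\nu$. Then $\Gamma_\nu\subseteq F[\Theta_\nu]$, by induction from the root: a static inference changes neither $\Gamma_\nu$ nor $\Theta_\nu$, an expansion adds the same vertex and atom to both, and a Horn inference cannot leave an $F$-closed graph.

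Replace the g-sequent at every node $\nu$ by $F'[\Theta_\nu]\vdash\Delta_\nu$, and consider each inference.

\emph{Horn inferences.} The premise and conclusion are now equal, so we merge the two nodes.

\emph{Static inferences.} The premises and the conclusion $\nu$ still share one graph, and the succedents are unchanged. For each label $(K,a)$ of the rule, the required atom lies in
\[
K[\Gamma_\nu]\subseteq K[F[\Theta_\nu]]\subseteq K'[F'[\Theta_\nu]].
\]
So the corresponding rule of $\B$ applies, with the same map $m$. This includes the leaves.

\emph{Expansions.} Let $\nu$ be the conclusion, $\mu$ the premise and $\alpha$ the new atom. Closures add no vertices, so the new vertex is still fresh. The same rule therefore derives $F'[\Theta_\nu]\vdash\Delta_\nu$ from $\Sigma\vdash\Delta_\mu$, where $\Sigma$ is $F'[\Theta_\nu]$ with $\alpha$ and its fresh vertex added. Since $\Theta_\mu\subseteq\Sigma\subseteq F'[\Theta_\mu]$, Lemma~\ref{lem:closure}(2) derives $\Sigma\vdash\Delta_\mu$ from $F'[\Theta_\mu]\vdash\Delta_\mu$. We insert this derivation.

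At the root $\rho$ we have $\Theta_\rho=\Gamma_\rho$, so one more use of Lemma~\ref{lem:closure}(2) derives the original conclusion. The result is a proof in $\B$.

Suppose $\prf$ has $q$ nodes, each with at most $n$ vertices. The result has at most $q(1+|\types|n^2)$ nodes, each of size at most $n+|\types|n^2$, which gives the size bound. The construction takes polynomial time by Lemma~\ref{lem:closure}(2). It does not need to be told which rules were used: expansions are the inferences that add a vertex, and we may merge across every one-premise inference that leaves the succedent unchanged.
\end{proof}

\begin{remark}
Fix the order in which Lemma~\ref{lem:closure}(2) adds atoms. The output then depends only on $F'$ and on the tree of g-sequents $\Theta_\nu\vdash\Delta_\nu$ after merging, and the output has the same such tree as the input. So when the theorem applies in both directions, the two translations are mutually inverse on their images.
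\end{remark}

\section{Generic Transformation Algorithms}\label{sec:main}

\subsection{Upward and Downward Spaces}

Let $X$ be an $\types$-system. \emph{Absorbing} $X$ turns $\A$ into the calculus $f(\A,X)$, in which the Horn rules $X$ are removed and each label $(K,a)$ becomes $(K\cup X,a)$. \emph{Fracturing} $X$ turns $\A$ into $g(\A,X)$, in which the Horn rules $X$ are added and each label $(K,a)$ becomes $(K\setminus X,a)$.

\begin{definition}[Spaces]
The \emph{upward space} $\Up(\A)$ is generated from $\A$ by adding, for each member $\B$ and each $X$ anti-fracturable in $\horn(\B)$, the member $f(\B,X)$ and the pair $\B\le f(\B,X)$. The \emph{downward space} $\Down(\A)$ is generated from $\A$ by adding, for each member $\B$ and each $X$ fracturable in $\lab(\B)$, the member $g(\B,X)$ and the pair $g(\B,X)\le\B$.
\end{definition}

\begin{lemma}\label{lem:spaces}
For every calculus $\A$:
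\begin{enumerate}
\item $X\mapsto g(\A,X)$ is an isomorphism from the fracturable subsets of $\lab(\A)$, ordered by $\supseteq$, onto $\Down(\A)$;
\item $X\mapsto f(\A,X)$ is an isomorphism from the anti-fracturable subsets of $\horn(\A)$, ordered by $\subseteq$, onto $\Up(\A)$.
\end{enumerate}
In particular, both spaces are finite distributive lattices.
\end{lemma}

\begin{proof}
Put $Z=\lab(\A)$. By definition,
\[
g(\A,\emptyset)=\A,\qquad g(g(\A,X),Y)=g(\A,X\cup Y),\qquad \lab(g(\A,X))=Z\setminus X .
\]
The last identity makes the map injective. Let $X$ be fracturable in $Z$ and let $Y\subseteq Z\setminus X$. Then $Y$ is fracturable in $Z\setminus X$ iff $X\cup Y$ is fracturable in $Z$, since both say that no arrow runs from $Y$ to $Z\setminus(X\cup Y)$. So the calculi placed below $g(\A,X)$ are exactly the $g(\A,X')$ with $X'\supseteq X$ fracturable in $Z$. This proves~(1). The same argument with $f$ and $\horn$ in place of $g$ and $\lab$, and with the arrows reversed, proves~(2). Finally, both families of sets contain $\emptyset$ and are closed under union and intersection.
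\end{proof}

\subsection{The Main Theorem}

A calculus $\A$ is \emph{explicit} if the system in each of its labels is empty. It is \emph{implicit} if it has no Horn rules and the system in each of its labels is $\gram(\A)$. In~\cite{LO}, the conditions on labels say that removing, respectively adding, $\gram(\A)$ changes nothing. This is equivalent, because each system is a subset of $\gram(\A)$.

The algorithm \textsc{Implicate} of~\cite{LO} starts with the single member $\A$ and no pairs, and works in passes. A pass processes each member $\B$ that is maximal for the pairs recorded so far: for every $X$ anti-fracturable in $\horn(\B)$, it records $f(\B,X)$ and $\B\le f(\B,X)$. The algorithm stops when a pass adds nothing. \textsc{Explicate} does the same with minimal members, fracturable subsets of $\lab(\B)$, and the pairs $g(\B,X)\le\B$.

\begin{theorem}[{\cite[Theorems~52 and~53]{LO}}]\label{thm:main}
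Let $\A$ be an explicit (respectively, implicit) calculus, and let $\mathbb{L}$ be the lattice $\Up(\A)$ (respectively, $\Down(\A)$). Then:
\begin{enumerate}
\item \textsc{Implicate} (respectively, \textsc{Explicate}) returns $\mathbb{L}$ on input $\A$;
\item $\mathbb{L}$ can be computed from $\A$ in exponential time;
\item any two members of $\mathbb{L}$ are polynomially equivalent;
\item the top (respectively, bottom) of $\mathbb{L}$ can be computed from $\A$ in polynomial time;
\item this element is the unique implicit (respectively, explicit) member of $\mathbb{L}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Z=\gram(\A)$. For $F\subseteq Z$, let $\A_F$ be obtained from $\A$ by taking $F$ as the set of Horn rules and $Z\setminus F$ as the system in every label. Then $\A_F=f(\A,Z\setminus F)$ in the explicit case, and $\A_F=g(\A,F)$ in the implicit case. In both cases Lemma~\ref{lem:spaces} gives
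\begin{equation}\label{eq:lattice}
\mathbb{L}=\{\A_F : F\text{ fracturable in }Z\},\qquad \A_F\le\A_{F'}\iff F\supseteq F'.
\end{equation}

(1) and (2). The algorithm records only members and pairs of $\mathbb{L}$. By Lemma~\ref{lem:spaces}, the first pass finds all members. A member remains maximal (respectively, minimal) until it is itself processed, so after the second pass all pairs have been recorded. The third pass adds nothing. Each pass examines at most $4^{|Z|}$ choices of $(\B,X)$.

(3) For fracturable $F$ and $F'$, Lemma~\ref{lem:split} gives
\[
(Z\setminus F)[F[\Gamma]]=Z[\Gamma]=(Z\setminus F')[F'[\Gamma]].
\]
So Theorem~\ref{thm:translate} applies to $\A_F$ and $\A_{F'}$ in both directions.

(4) By~\eqref{eq:lattice}, the top is $\A_\emptyset$ and the bottom is $\A_Z$. Each is written down directly from $\A$.

(5) In the explicit case, $\A_\emptyset$ is implicit and every other member has a Horn rule. In the implicit case, $\lab(\A_F)=\lab(g(\A,F))=Z\setminus F$, so $\A_F$ is explicit iff $F=Z$.
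\end{proof}

Description~\eqref{eq:lattice} also identifies the two kinds of lattice. Call a calculus \emph{degenerate} if it has a Horn rule but none of its constraints has an edge.

\begin{theorem}[{cf.~\cite[Theorem~55]{LO}}]\label{thm:dual}
Let $\A$ be explicit and $\B$ implicit. Suppose that $\A\in\Down(\B)$, or that $\B\in\Up(\A)$ and $\A$ is not degenerate. Then $\Up(\A)=\Down(\B)$ as ordered sets, and all their members have the same grammar.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(5), $\A=\B_{\gram(\B)}$ in the first case and $\B=\A_\emptyset$ in the second. Either way, $\A$ and $\B$ have the same grammar $Z$; in the second case this holds because $\gram(\A)$ is empty or some label of $\B$ carries it. Hence $\A_F=\B_F$ for all $F\subseteq Z$, and the spaces agree by~\eqref{eq:lattice}. Moreover, $\gram(\B_F)=F\cup(Z\setminus F)=Z$.
\end{proof}

The degenerate case is not excluded in~\cite{LO}, but it has to be. If $\A$ is degenerate, then $\Up(\A)$ has at least two members, whereas its top has empty grammar and so has a one-element downward space.

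\subsection{Discussion: Arbitrary Calculi and Proof Size}

The proof of the main theorem is now complete. For an arbitrary calculus, \cite{LO} also gives one-way translations with size estimates. Closures recover these as well, with the corrections announced in the introduction.

\begin{proposition}\label{prop:size}
Let $\A$ be any calculus. Every member $\B$ of $\Down(\A)$ or $\Up(\A)$ polynomially simulates $\A$. The translation of a proof $\prf$ can be taken of size $O(s(\prf)^4)$ if $\B\in\Down(\A)$, and of size at most $s(\prf)$ if $\B\in\Up(\A)$.
\end{proposition}

\begin{proof}
Put $H=\horn(\A)$. First let $\B=g(\A,X)$ with $X$ fracturable in $\lab(\A)$. For each label $(K,a)$ of $\A$, the set $K\cap X$ is fracturable in $K$. By Lemma~\ref{lem:split} and~\eqref{eq:union},
\[
K[H[\Gamma]]=(K\setminus X)\bigl[(K\cap X)[H[\Gamma]]\bigr]\subseteq(K\setminus X)\bigl[(H\cup X)[\Gamma]\bigr],
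\]
so Theorem~\ref{thm:translate} applies.

Next let $\B=f(\A,X)$, where $X\subseteq H$ and $F=H\setminus X$ is fracturable in $H$. Delete from $\prf$ all one-premise inferences whose premise equals their conclusion. The remaining Horn inferences are those that add an atom but no vertex, and we can assign each to a rule of $F$ or of $X$ in polynomial time. Define $\Theta_\nu$ as in Theorem~\ref{thm:translate}, but retain also the atoms introduced by $F$-inferences. Induction from the root gives $\Theta_\nu\subseteq\Gamma_\nu\subseteq X[\Theta_\nu]$.

Replace each $\Gamma_\nu$ by $\Theta_\nu$. The $X$-inferences become repetitions, which we delete, and expansions stay correct. The $F$-inferences stay correct because the types of the discarded atoms are heads of rules of $X$, and so occur in no body of a rule of $F$. Static inferences become inferences of $\B$, since $K[\Gamma_\nu]\subseteq(K\cup X)[\Theta_\nu]$ by~\eqref{eq:union}. We have only deleted nodes and atoms.
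\end{proof}

The last bound also covers the return from $\B=g(\A,X)$ to an implicit $\A$, because then $\A=f(\B,\horn(\B))\in\Up(\B)$. Between any two members of a lattice in Theorem~\ref{thm:main}, the quartic bound holds by Theorem~\ref{thm:translate}.

\section{Instantiating the Abstract Formalism}\label{sec:examples}

Two small calculi explain why our size estimates differ from those of~\cite{LO}. The first adapts a construction with two cycles of coprime lengths that is known from context-free path queries~\cite{Hel15}.

\begin{example}[The exponent four is optimal]\label{ex:quartic}
Let $\A$ have the Horn rule $a\to bac$ and one initial rule. The constraint of the initial rule is a single edge labeled $(\emptyset,a)$, both of whose ends must carry the sequent $S$. Then $\A$ is explicit. For $n\ge2$, take vertices $u_i$ (indices modulo $n$) and $v_j$ (indices modulo $n+1$), with the atoms
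\[
u_{i+1}\E_b u_i,\qquad v_j\E_c v_{j+1},\qquad u_0\E_a v_0 .
\]
Put $S$ at $u_{-1}$ and $v_{-1}$, and another sequent elsewhere. This g-sequent has size $4n+3$.

Let $N=n(n+1)$. The atoms $\alpha_k=u_k\E_a v_k$, for $0\le k<N$, are distinct by the Chinese remainder theorem. The Horn rule can only add $\alpha_{k+1}$ when $\alpha_k$ is present (with $\alpha_N=\alpha_0$), and the initial rule needs $\alpha_{N-1}$. So every proof in $\A$ contains at least $N$ distinct g-sequents, one of which has at least $N$ atoms. Its size is at least $n^4$. At the top of $\Up(\A)$, a walk spelling $b^{N-1}ac^{N-1}$ gives a one-node proof of size $4n+3$. Thus the quadratic bounds in~\cite[Theorems~44 and~47]{LO} fail, whether nodes or distinct g-sequents are counted.
\end{example}

\begin{example}[Repetitions must be counted]\label{ex:count}
Let $\A$ have the Horn rule $a\to\bar a$ and the following rules, read bottom-up. For $k\ge1$, a local rule changes the sequent $S_k$ at a vertex to $S_k^+$ in one premise and to $S_k^-$ in the other. One expansion rule changes $S_k^+$ at a vertex $w$ to $T$, and adds $w\E_a u$ with $S_{k-1}$ at the fresh vertex $u$. A second does the same for $S_k^-$, but adds $u\E_a w$. An initial rule accepts any g-sequent containing $S_0$.

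Prove the one-vertex g-sequent $\vdash w:S_n$, applying the Horn rule after each expansion and using the same fresh vertex on both branches. The branches then agree again after every round, so only $5n+1$ distinct g-sequents occur, each of size $O(n)$. At the top of $\Up(\A)$ there is no Horn rule, and every inference is forced. The leaves are then paths of length $n$ starting at $w$, in all $2^n$ orientations. Hence the bound $s(\prf')\le s(\prf)$ of~\cite[Theorem~42]{LO} fails if only distinct g-sequents are counted. Proposition~\ref{prop:size} shows that it holds when nodes are counted.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

The calculi in a lattice of Theorem~\ref{thm:main} are equivalent because each computes the same closure in two stages, first by rules and then by constraints. Fracturability guarantees that the second stage creates no further work for the first. The translation relies on a least closure that adds no vertices and can be built in polynomial time. It therefore does not directly cover disjunctive frame conditions, which need not have a least closure, or conditions that assert the existence of new vertices.

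\end{document}
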